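\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zi}{\mathbb Z[i]}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}

\title{A Binary Construction for Large Grid Sets\\
without Isosceles Right Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $F(n)$ for the maximum number of points of the $n\times n$ grid, no
three of which span an isosceles right triangle. We prove by a short argument
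on binary expansions that $F(n)\gg n^{\gamma}/(\log n)^2$, where
$\gamma=2\log_2\frac{1+\sqrt5}{2}=1.3884\ldots$. This implies the
computer-assisted bound of K\'arolyi and Solymosi, with exponent
$1.3178\ldots$, and the later bound of Korsky, with exponent $1.3652\ldots$.
\end{abstract}

\section{Introduction}

Restricting digits is a classical way to build large sets that avoid a
prescribed pattern. Salem and Spencer \cite{SalemSpencer} avoided 3-term
arithmetic progressions by using digits too small to produce carries and
fixing how often each digit occurs. Behrend \cite{Behrend} did better by
fixing only the sum of the squares of the digits. Here the pattern is a
nondegenerate isosceles right triangle (IRT), in any orientation, and $F(n)$
stands for the greatest cardinality of a set in $\{0,1,\ldots,n-1\}^2$ that
avoids it.

Pilatte \cite{Pilatte} proved that $F(n)\ll n^2/(\log n)^{1+c}$ for some
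$c>0$, and the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney
\cite{Corners} gives a quasipolynomial saving. As for lower bounds, K\'arolyi
and Solymosi \cite[Theorem 4.2]{KS} adapted the Salem--Spencer method to the
Gaussian integers and showed that, for $n>1$,
\begin{equation}
\label{eq:KS}
  F(n)\gg\frac{n^{\alpha}}{(\log n)^{140}},
  \qquad
  \alpha=\frac{2\log281}{\log5202}=1.3178\ldots.
\end{equation}
They use a carry-free alphabet of $281$ digits in base $51+51i$ with a
so-called peeling order, found and verified by computer. Korsky
\cite[Theorem 1.2]{Korsky} then proved without a computer that
$F(n)\gg_\varepsilon n^{2\log_53-\varepsilon}$, where
$2\log_53=1.3652\ldots$. He takes a Behrend sphere in $\{0,1,2\}^d$, uses its
points as digits in base $2-i$ to obtain a subset of $\Zi^d$, maps that set to
the plane by a second expansion in a large carry-free base, and finally
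chooses $d$ in terms of $\varepsilon$.

We obtain a larger exponent than either directly from ordinary binary
expansions. Our set consists of the points $(x+y,y)$ for which $x$ and $y$
have prescribed numbers of binary ones, and $x$ has no binary one in common
with $y$ or with $2y$. Prescribing digit counts is the idea of Salem and
Spencer, brought to this problem in \cite{KS}. The difference is that we do
not enlarge the base to make room for carries, because the digit counts
already exclude them. A triangle then gives two identities between sets of
binary positions, and a single chain of inclusions shows that it is
degenerate.

Section \ref{sec:ingredients} records two elementary observations and defines
the sets. In Section \ref{sec:bound} we show that they are IRT-free and count
their points. No outside result is needed.

\section{The ingredients of the binary construction}
\label{sec:ingredients}

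We regard $\Z^2$ as $\Zi$ and write each point uniquely as $z=x_z+(1+i)y_z$
with $x_z,y_z\in\Z$. Its Cartesian coordinates are then $(x_z+y_z,\,y_z)$.

\begin{observation}
\label{obs:triangle}
The vertices of any IRT in $\Zi$ can be labelled $a,b,c$ so that
\begin{equation}
\label{eq:triangle}
  x_b+y_c=x_a+y_a,
  \qquad
  x_a+2y_b=x_c+2y_c.
\end{equation}
\end{observation}

\begin{proof}
Label them so that $c-b=i(a-b)$, or, in the form used in \cite{KS},
$(1+i)b=a+ic$. The real parts give $x_b=x_a+y_a-y_c$, which is the first
equation. The imaginary parts give $x_b+2y_b=y_a+x_c+y_c$, and substituting
for $x_b$ yields the second.
\end{proof}

For a finite set $U$ of nonnegative integers, put
\[
  [U]=\sum_{j\in U}2^j,
  \qquad
  U+1=\{j+1:j\in U\},
\]
so that $2[U]=[U+1]$. The next fact is standard, and familiar from Kummer's
theorem on binomial coefficients \cite{Kummer}: every carry in a binary
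addition lowers the number of ones.

\begin{observation}
\label{obs:carry}
If $[U]+[V]=[W]$ and $\abs U+\abs V=\abs W$, then $U\cup V=W$.
\end{observation}

\begin{proof}
Write $[U]+[V]$ as a sum of $\abs U+\abs V$ powers of two, one for each
element of $U$ and of $V$. As long as two terms are equal, merge them into
one. The process ends with the binary expansion of $[W]$, which has as many
terms as we started with. Hence no merge took place.
\end{proof}

\begin{definition}
\label{def:set}
A pair $(X,Y)$ of subsets of $\{0,1,\ldots,m-1\}$ is \emph{admissible} if $X$
is disjoint from both $Y$ and $Y+1$. For $0\le r,s\le m$, let
\[
  A_m(r,s)=\bigl\{[X]+(1+i)[Y]:
  (X,Y)\text{ admissible},\ \abs X=r,\ \abs Y=s\bigr\}.
\]
\end{definition}

\noindent
An admissible pair gives the point with Cartesian coordinates
$([X\cup Y],[Y])$. Thus different pairs give different points, and all of
them lie in $\{0,1,\ldots,2^m-1\}^2$.

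\begin{example}
For $m=3$ and $r=s=1$, the possible values of $([X],[Y])$ are $(1,2)$,
$(1,4)$, $(2,4)$ and $(4,1)$. The set $A_3(1,1)$ therefore consists of the
grid points $(3,2)$, $(5,4)$, $(6,4)$ and $(5,1)$.
\end{example}

\section{The golden-ratio bound}
\label{sec:bound}

\begin{proposition}
\label{prop:free}
Every set $A_m(r,s)$ is IRT-free.
\end{proposition}

\begin{proof}
Let $a,b,c\in A_m(r,s)$ satisfy \eqref{eq:triangle}. It suffices to show that
$a=c$. Denote by $(X_z,Y_z)$ the admissible pair that gives the point $z$. By
admissibility, \eqref{eq:triangle} reads
\[
  [X_b]+[Y_c]=[X_a\cup Y_a],
  \qquad
  [X_a]+[Y_b+1]=[X_c\cup(Y_c+1)],
\]
and each of the two unions has $r+s$ elements. Observation \ref{obs:carry}
gives
\begin{equation}
\label{eq:sets}
  X_b\cup Y_c=X_a\cup Y_a,
  \qquad
  X_a\cup(Y_b+1)=X_c\cup(Y_c+1).
\end{equation}
It follows that
\begin{equation}
\label{eq:chain}
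  Y_c\setminus Y_a
  \ \subseteq\ X_a\setminus X_c
  \ \subseteq\ (Y_c\setminus Y_a)+1.
\end{equation}
Indeed, an element of $Y_c\setminus Y_a$ lies in $X_a$ by \eqref{eq:sets},
and outside $X_c$ by admissibility. An element of $X_a\setminus X_c$ lies in
$Y_c+1$ by \eqref{eq:sets}, and outside $Y_a+1$ by admissibility.

By \eqref{eq:chain}, the finite set $Y_c\setminus Y_a$ has no least element.
So it is empty, and then so is $X_a\setminus X_c$. As $\abs{Y_a}=\abs{Y_c}$
and $\abs{X_a}=\abs{X_c}$, we get $Y_a=Y_c$ and $X_a=X_c$, that is, $a=c$.
\end{proof}

The main result now follows by counting.

\begin{theorem}
\label{thm:main}
Let $\varphi=(1+\sqrt5)/2$ and $\gamma=2\log_2\varphi=1.3884\ldots$. Then, for
all $n\ge1$,
\[
  F(n)\ge\frac{n^{\gamma}}{3(1+\log_2n)^2}.
\]
\end{theorem}

\begin{proof}
Take $m=\lfloor\log_2n\rfloor$. Interleave the indicator sequences $(\xi_j)$
of $X$ and $(\eta_j)$ of $Y$ into the word
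$\xi_0\eta_0\xi_1\eta_1\cdots\xi_{m-1}\eta_{m-1}$. The pair $(X,Y)$ is
admissible exactly when this word has no two adjacent ones. The number
$f_\ell$ of binary words of length $\ell$ with this property satisfies
$f_0=1$, $f_1=2$ and $f_\ell=f_{\ell-1}+f_{\ell-2}$, so
$f_\ell\ge\varphi^\ell$. The $(m+1)^2$ sets $A_m(r,s)$ therefore contain
\[
  f_{2m}\ge\varphi^{2m}\ge n^\gamma/\varphi^2\ge n^\gamma/3
\]
points altogether. Each is an IRT-free subset of $\{0,1,\ldots,n-1\}^2$, and
the largest has the required size.
\end{proof}

\begin{remark}
We have $\alpha<4/3<\gamma$, since $281^3<5202^2$ and
$\varphi^3=2+\sqrt5>4$. Thus Theorem \ref{thm:main} implies \eqref{eq:KS} for
every $n>1$, with a larger exponent and a smaller logarithmic loss. It also
implies Korsky's bound, as $\gamma>2\log_53$.
\end{remark}

\section{Concluding remarks}

Our points are expansions in base $2$ with the digits $0$, $1$, $1+i$. These
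form a triangle congruent to the alphabet $\{0,1,i\}$ of
\cite[Example 2.4]{KS}, where the carry-free base $2+2i$ leads to the exponent
$1.0566\ldots$. The gain comes from shrinking the base to $2$. The only price
is the condition $X\cap(Y+1)=\emptyset$, which forbids the digit $1$ directly
above the digit $1+i$ and lowers the growth rate per digit from $3$ to
$\varphi^2=2.618\ldots$. This condition cannot simply be dropped: without it,
$A_4(1,1)$ would contain the IRT $(3,1)$, $(6,4)$, $(9,1)$. We do not claim
that $\gamma$ is best possible, and we do not know whether $F(n)=n^{2-o(1)}$.

\end{document}
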